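\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}

\title{Semicircular factors and the existence of free deconvolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study when a free deconvolution exists. Take two probability measures on the real line, neither of them a point mass. We prove that their free additive convolution can be deconvolved by a semicircle law if and only if their largest atoms have total mass less than one. In that case it can also be deconvolved by every measure with short enough support. No moment or regularity assumption is needed. It follows that a measure with bounded density is freely decomposable exactly when it has a semicircular factor. We give an explicit lower bound for the variance of this factor, which turns the free central limit theorem into an exact factorization. We also prove that, under the analogous condition on atoms, every free multiplicative convolution on the half-line has a Marchenko--Pastur factor.
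\end{abstract}

\maketitle

\section{Introduction}

Free probability describes the spectra of large random matrices whose eigenvectors are in generic position. Suppose that the spectral distributions of Hermitian matrices $A_N$ and $B_N$ converge to $\mu_1$ and $\mu_2$, and let $U_N$ be a Haar unitary matrix. By Voiculescu's asymptotic freeness \cite{Voi91}, the spectral distribution of $A_N+U_NB_NU_N^*$ converges to the free additive convolution $\mu_1\boxplus\mu_2$. Products of positive matrices lead in the same way to the free multiplicative convolution $\mu_1\boxtimes\mu_2$.

Free deconvolution is the inverse operation. Given the law $\mu$ of an observation and the law $\lambda$ of a noise, one looks for a probability measure $\nu$ with $\lambda\boxplus\nu=\mu$. There is at most one solution. When there is one, we say that $\lambda$ \emph{divides} $\mu$, or that $\lambda$ is a \emph{factor} of $\mu$. Arizmendi, Tarrago and Vargas \cite{ATV} showed how to compute $\nu$ by subordination, and Tarrago \cite{Tar} obtained error bounds for the corresponding matrix models. A question which comes before any computation is to know which problems have a solution. The following partial answer is \cite[Theorem 1.3]{ATV}.

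\begin{theorem*}
Let $\lambda$ and $\mu$ have finite variance, and let $v$ be the variance of $\lambda$. If $\mathcal C$ is the Cauchy distribution with parameter $2\sqrt{2v}$, then $\lambda$ divides $\mu\boxplus\mathcal C$.
\end{theorem*}

The question belongs to the arithmetic of free convolution. A measure is \emph{decomposable} if it is the free convolution of two measures which are not point masses. It is \emph{indecomposable} if it is neither decomposable nor a point mass. Bercovici and Voiculescu \cite{BV95} discovered that the semicircle law has factors which are not semicircular. Free versions of Khintchine's factorization theorem are proved in \cite{CG,Wi}. Several necessary conditions for decomposability are known, through the atoms \cite{BV98,BW} and through the regularity of the density \cite{Bel08,Bel14}. To our knowledge, no class of measures defined by such general conditions as boundedness of the density has had its decomposable members characterized, and it was not known whether a general free convolution has any factors besides the evident ones.

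Our main result says that free convolution always creates new factors, unless atoms prevent it. We write $\sigma_t$ for the centered semicircle law of variance $t$, and $p(\mu)=\max_x\mu(\{x\})$.

\begin{theorem}\label{main}
Let $\mu_1,\mu_2$ be probability measures on $\R$, neither of them a point mass, and let $\mu=\mu_1\boxplus\mu_2$. The following are equivalent.

(1) $p(\mu_1)+p(\mu_2)<1$.

(2) There are $t>0$ and a probability measure $\nu$ such that $\mu=\nu\boxplus\sigma_t$.

(3) There is $\ell>0$ such that every probability measure supported in an interval of length $\ell$ divides $\mu$.

(4) $\mu$ is absolutely continuous with a bounded density.
\end{theorem}

The equivalence of (1) and (4) is due to Belinschi \cite{Bel14}, under an assumption on the Cauchy transforms at infinity. The new content is that (1) implies (2) and (3). The measures $\mu_j$ may be singular, finitely supported or heavy-tailed, and may well be indecomposable. In terms of matrices, $A_N+U_NB_NU_N^*$ has under (1) the same limiting spectrum as a deterministic matrix plus a nonzero multiple of a GUE matrix. In particular, the regularity of free convolutions is accounted for by Biane's description of $\nu\boxplus\sigma_t$ \cite{Bi}.

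Theorem \ref{main} comes from a quantitative statement for any number of summands. For $r>0$ we introduce the truncated variance
$$V_\mu(r)=\inf_{c\in\R}\int_\R\left(\frac{r|x-c|}{r+|x-c|}\right)^2d\mu(x).$$

\begin{theorem}\label{quant}
Let $\mu_1,\dots,\mu_n$ be probability measures on $\R$, let $r>0$, and suppose that
$$t:=V_{\mu_1}(r)+\dots+V_{\mu_n}(r)-r^2>0.$$
Then $\mu_1\boxplus\dots\boxplus\mu_n$ is divisible by $\sigma_t$. It is also divisible by every centered probability measure with support in $[-r/4,r/4]$ and variance less than $t/4$.
\end{theorem}

This bound is accurate at both ends of the range of $r$. As $r\to0$ it gives the exact threshold of Theorem \ref{main}. For large $r$ and many summands it recovers almost all of the variance. To state these consequences, put
$$\Lambda(\mu)=\sup\{t\geq0:\ \sigma_t\text{ divides }\mu\},\qquad k_\mu(z,w)=\int_\R\frac{d\mu(x)}{(z-x)(\bar w-x)},$$
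where $\sigma_0=\delta_0$ and $z,w$ belong to the upper half-plane $\C^+$.

\begin{corollary}\label{arith}
(1) For a probability measure $\mu$ with bounded density, the following are equivalent: $\mu$ is decomposable; $\Lambda(\mu)>0$; the kernel $k_\mu/(1+tk_\mu)$ is positive semidefinite on $\C^+$ for some $t>0$. In this case $\mu$ has a continuum of indecomposable factors, no two of which are translates of each other.

(2) Every probability measure can be written uniquely as $\nu\boxplus\sigma_t$ with $t\geq0$ and $\Lambda(\nu)=0$. If $\nu$ is decomposable, then $p(\nu_1)+p(\nu_2)\geq1$ in every decomposition $\nu=\nu_1\boxplus\nu_2$.
\end{corollary}

Thus, apart from the exception caused by large atoms, every measure is the convolution of a semicircle law and at most one indecomposable measure. Part (1) also shows that a spectrum with bounded density never determines both the signal and the noise which produced it.

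\begin{corollary}\label{clt}
Let $\mu_1,\dots,\mu_n$ be centered with finite variances of sum $B^2$, and let $\mu=\mu_1\boxplus\dots\boxplus\mu_n$. There is an absolute constant $C$ such that, for all $r>0$,
$$0\leq B^2-\Lambda(\mu)\leq r^2+C\sum_{j=1}^n\int_\R x^2\min(1,|x|/r)\,d\mu_j(x).$$
In particular $\Lambda(\mu)/B^2\to1$ along every triangular array satisfying Lindeberg's condition. Moreover
$$B^2-\Lambda(\mu)\leq (C+1)\Big(\sum_{j=1}^n\int_\R|x|^3d\mu_j(x)\Big)^{2/3},$$
and the exponent $2/3$ is optimal.
\end{corollary}

In other words, a normalized free sum is \emph{equal} in law to a semicircular variable plus a free remainder of small variance. For uniformly bounded summands, the convergence $\Lambda(\mu)/B^2\to1$ can be extracted from the perturbation argument of \cite{BV95}.

We also treat the multiplicative case. For $0<c<1$, let $\pi_c$ be the Marchenko--Pastur law with mean $1$ and ratio $c$. Recall that $\nu\boxtimes\pi_c$ is the limiting spectrum of sample covariance matrices with population spectrum $\nu$. Put $p_+(\mu)=\max_{x>0}\mu(\{x\})$.

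\begin{theorem}\label{mult}
Let $\mu_1,\mu_2$ be probability measures on $[0,\infty)$, neither of them a point mass, with $p_+(\mu_1)+p_+(\mu_2)<1$. Then for every small enough $c>0$ there is a probability measure $\nu$ on $[0,\infty)$ such that
$$\mu_1\boxtimes\mu_2=\nu\boxtimes\pi_c.$$
\end{theorem}

The conclusion fails if $p_+(\mu_1)+p_+(\mu_2)>1$, since then $\mu_1\boxtimes\mu_2$ has an atom in $(0,\infty)$, while $\nu\boxtimes\pi_c$ has none \cite{Bel03}.

Let us describe the method. As in \cite{ATV}, we solve subordination equations in which the noise enters with the opposite sign. The idea of producing factors by perturbing an $R$-transform comes from \cite{BV95}, and the identities for imaginary parts that we use go back to \cite{Bi,Bel08}. Because of the change of sign, the equations no longer define a self-map of a half-plane, and the Denjoy--Wolff theorem does not apply. We show instead that positivity survives in the region where the Cauchy transform has modulus at most $1/r$, and that no solution can reach the boundary of this region. Counting solutions then gives subordination functions on the whole upper half-plane. We do not treat operator-valued distributions, and we do not classify the decomposable measures which fail to have a bounded density.

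The paper has four more sections. Section 2 collects the transforms and the results from the literature that we use, together with the basic estimate. Theorems \ref{main} and \ref{quant} are proved in Section 3, and Theorem \ref{mult} in Section 4. Section 5 contains the proofs of the corollaries and some examples.

\section{Preliminaries}

\subsection{Transforms}

For a probability measure $\mu$ on $\R$ and $w\in\C^+$, set
$$G_\mu(w)=\int_\R\frac{d\mu(x)}{w-x},\qquad F_\mu(w)=\frac1{G_\mu(w)},\qquad h_\mu(w)=w-F_\mu(w).$$
An analytic map $G$ from $\C^+$ to the lower half-plane $\C^-$ is the Cauchy transform of a probability measure if and only if $iyG(iy)\to1$ as $y\to\infty$. If $\mu$ is supported in $[-L,L]$, with mean $m$ and variance $v$, then
\begin{equation}\label{strip}
h_\mu=m+vG_{\mu'}
\end{equation}
for a probability measure $\mu'$ supported in $[-L,L]$. In particular $h_\mu$ is then bounded on every half-plane $\{\Im w\geq\delta\}$ with $\delta>0$.

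Let $X$ be a classical random variable with law $\mu$, and put $Y=(w-X)^{-1}$. Then $G_\mu(w)=\E Y$ and $\Im G_\mu(w)=-\Im w\,\E|Y|^2$. The quantity which drives all our proofs is
$$s_\mu(w)=\frac1{|\E Y|^2}-\frac1{\E|Y|^2}\geq0.$$
It is positive unless $\mu$ is a point mass. Writing $g=G_\mu(w)$, we have
\begin{equation}\label{im}
\Im F_\mu(w)=\frac{|\Im g|}{|g|^2},\qquad \Im h_\mu(w)=-|\Im g|\,s_\mu(w).
\end{equation}
Expanding the square shows that
\begin{equation}\label{ls}
|g|^2s_\mu(w)=\min_{a\in\C}\E|1-aY|^2,
\end{equation}
and that the minimum is attained at $a=\bar g/\E|Y|^2$.

\begin{lemma}\label{key}
The function $V_\mu$ is nondecreasing, $V_\mu(r)\leq r^2$, and $V_\mu(r)/r^2\to1-p(\mu)$ as $r\to0$. Moreover,
$$s_\mu(w)\geq V_\mu\big(|F_\mu(w)|\big),\qquad w\in\C^+.$$
\end{lemma}

\begin{proof}
The first two assertions hold because $ru/(r+u)$ is nondecreasing in $r$ and at most $r$. Taking for $c$ the location of a largest atom gives $V_\mu(r)\leq r^2(1-p(\mu))$. On the other hand, for every $\delta>0$,
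\begin{equation}\label{conc}
V_\mu(r)\geq\Big(\frac{r\delta}{r+\delta}\Big)^2\Big(1-\sup_{c\in\R}\mu\big((c-\delta,c+\delta)\big)\Big).
\end{equation}
The supremum tends to $p(\mu)$ as $\delta\to0$, and the limit follows.

Now let $\varrho=|F_\mu(w)|=1/|g|$ and $a=\bar g/\E|Y|^2$. Since $|g|^2\leq\E|Y|^2$, we have $|a|\leq\varrho$. Since $\Im a=\Im w$, the number $c=w-a$ is real. Thus
$$|1-aY|=\frac{|X-c|}{|X-w|}\geq\frac{|X-c|}{|X-c|+\varrho}.$$
By \eqref{ls}, $s_\mu(w)=\varrho^2\,\E|1-aY|^2\geq V_\mu(\varrho)$.
\end{proof}

\subsection{Free convolutions}

We refer to \cite{BV93} for the following facts. The operation $\boxplus$ is weakly continuous. It is linearized by $\phi_\mu(z)=F_\mu^{-1}(z)-z$, which is defined on a truncated cone and determines $\mu$. In particular $\boxplus$ is cancellative. If $\mu$ has compact support, then $G_\mu$ is univalent near $\infty$, with inverse $1/g+R_\mu(g)$. The function $R_\mu$ is analytic near $0$, and $R_{\mu\boxplus\nu}=R_\mu+R_\nu$. We have $R_{\sigma_t}(g)=tg$ and $\phi_{\sigma_t}(z)=t/z$.

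For arbitrary $\mu_1,\mu_2$ there are analytic maps $\omega_1,\omega_2:\C^+\to\C^+$ such that
\begin{equation}\label{sub}
F_{\mu_1\boxplus\mu_2}(z)=F_{\mu_1}(\omega_1(z))=F_{\mu_2}(\omega_2(z))=\omega_1(z)+\omega_2(z)-z,
\end{equation}
see \cite{BB}. If $p(\mu_1)+p(\mu_2)>1$, then $\mu_1\boxplus\mu_2$ has an atom \cite{BV98}.

\begin{theorem}[\cite{Bi}]\label{biane}
Let $\mu=\nu\boxplus\sigma_t$ with $t>0$. Then $G_\mu(z)=G_\nu(z-tG_\mu(z))$ on $\C^+$. The measure $\mu$ has a continuous density $\rho\leq1/(\pi\sqrt t)$, which is analytic where it is positive. The function $\rho^3$ is Lipschitz, with constant at most an absolute multiple of $t^{-2}$.
\end{theorem}

\begin{lemma}\label{closed}
Suppose that $\lambda_k$ divides $\mu_k$, that $\lambda_k\to\lambda$ and $\mu_k\to\mu$ weakly, and that all $\lambda_k$ are supported in $[-L,L]$. Then $\lambda$ divides $\mu$.
\end{lemma}

\begin{proof}
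Write $\mu_k=\lambda_k\boxplus\nu_k$. By the min-max principle, $\nu_k(\{|x|>y+L\})\leq\mu_k(\{|x|>y\})$. So $(\nu_k)$ is tight, and any weak limit point $\nu$ satisfies $\lambda\boxplus\nu=\mu$.
\end{proof}

For $\mu\neq\delta_0$ on $[0,\infty)$ we use
$$T_\mu(w)=\int\frac{x}{w-x}\,d\mu(x)=wG_\mu(w)-1,$$
which maps $\C^+$ to $\C^-$. Note that
\begin{equation}\label{hT}
h_\mu=\frac{T_\mu}{G_\mu},\qquad w=\Big(1+\frac1{T_\mu(w)}\Big)h_\mu(w).
\end{equation}
If $\mu$ has compact support, then $T_\mu$ is univalent near $\infty$, and the $S$-transform is defined near $0$ by $S_\mu(T_\mu(w))=1/h_\mu(w)$. It determines $\mu$ and satisfies $S_{\mu\boxtimes\nu}=S_\mu S_\nu$. The law $\pi_c$ is supported in $[(1-\sqrt c)^2,(1+\sqrt c)^2]$, and $S_{\pi_c}(u)=1/(1+cu)$. The operation $\boxtimes$ is weakly continuous on measures different from $\delta_0$ \cite{BV93}.

\subsection{Fixed points and counting of solutions}

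An analytic self-map of $\C^+$ other than the identity has a unique Denjoy--Wolff point. This is either a fixed point in $\C^+$, or a boundary fixed point with angular derivative at most $1$. We need the continuity of this point.

\begin{theorem}[{\cite[Theorem 1.1]{BBH}}]\label{dw}
Let $f_k$ and $f$ be analytic self-maps of $\C^+$, different from the identity, with $f_k\to f$ pointwise. Then the Denjoy--Wolff points of $f_k$ converge to that of $f$.
\end{theorem}

In the existence proofs, the role of a fixed point theorem is played by the following standard consequence of Rouch\'e's theorem in several variables.

\begin{lemma}\label{count}
Let $D\subset\C^N$ and $\Theta\subset\C$ be open, with $\Theta$ connected, and let $\Psi:D\to\C^{N-1}\times\C$ be holomorphic. Assume that $\Psi^{-1}(\{0\}\times K)$ is compact for every compact $K\subset\Theta$. Assume also that for one $\zeta\in\Theta$ the equation $\Psi=(0,\zeta)$ has exactly one solution, at which the Jacobian of $\Psi$ is nonzero. Then this equation has exactly one solution for every $\zeta\in\Theta$, and the solution is holomorphic in $\zeta$.
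\end{lemma}

\begin{proof}
We use the basic properties of multiplicities found in \cite{Ch}. Each fibre $\Psi^{-1}(0,\zeta)$ is a compact analytic subset of $D$, so it is finite. Surround its points by small disjoint balls. By the compactness assumption, the fibres over nearby values of $\zeta$ lie in these balls. By Rouch\'e's theorem, the number of solutions counted with multiplicity is therefore locally constant on $\Theta$. Hence it equals $1$. Multiplicities are positive integers, and multiplicity $1$ means that the Jacobian is nonzero. The inverse function theorem gives the last assertion.
\end{proof}

\section{Additive deconvolution}

\subsection{Existence}

We begin with compactly supported measures, and with a general analytic function in place of the $R$-transform of the noise.

\begin{proposition}\label{exist}
Let $\mu_1,\dots,\mu_n$ have compact support, let $r>0$, and put $t=\sum_jV_{\mu_j}(r)-r^2$. Let $R$ be analytic in a neighborhood of the disc $\{|g|\leq1/r\}$ and real on the real axis. Suppose that
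$$\frac{\Im R(g)}{\Im g}\leq t\qquad\text{for } g\in\C^-,\ |g|\leq1/r.$$
Then there is a compactly supported probability measure $\nu$ with $R_\nu=\sum_jR_{\mu_j}-R$. Moreover, there are analytic maps $w_j:\C^+\to\C^+$ with $\Im w_j(z)\geq\Im z$ and $G_\nu=G_{\mu_j}\circ w_j$.
\end{proposition}

\begin{proof}
Write $G_j,h_j,s_j,V_j$ for the functions attached to $\mu_j$. On the domain
$$D=\{(w_1,\dots,w_n,g)\in(\C^+)^n\times\C^-:\ |g|<1/r\}$$
we consider, for $z\in\C^+$, the system
\begin{equation}\label{sys}
G_1(w_1)=\dots=G_n(w_n)=g,\qquad \frac1g+\sum_{j=1}^nh_j(w_j)-R(g)=z.
\end{equation}
We shall apply Lemma \ref{count} with $\Theta=\C^+$.

\emph{Step 1: two inequalities.} Take a solution with $w_j\in\C^+$ and $|g|\leq1/r$, and put $s_R=\Im R(g)/\Im g$. By Lemma \ref{key}, $s_j(w_j)\geq V_j(r)$. By \eqref{im},
\begin{equation}\label{barrier}
\frac{\Im z}{|\Im g|}=\frac1{|g|^2}-\sum_js_j(w_j)+s_R\leq\frac1{|g|^2}-r^2.
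\end{equation}
Since $\Im z>0$, no solution has $|g|=1/r$. Next, $w_k=1/g+h_k(w_k)$, so that
\begin{equation}\label{up}
\frac{\Im w_k-\Im z}{|\Im g|}=\sum_{j\neq k}s_j(w_j)-s_R\geq\sum_{j\neq k}V_j(r)-t=r^2-V_k(r)\geq0.
\end{equation}

\emph{Step 2: compactness.} Consider a sequence of solutions in $D$ for which $z$ converges to a point of $\C^+$. By \eqref{up}, the $\Im w_j$ are bounded below by a positive constant. By \eqref{strip}, the $h_j(w_j)$ are bounded. The last equation of \eqref{sys} shows that $1/g$ is bounded, and so is $w_j=1/g+h_j(w_j)$. Along a subsequence, each $w_j$ thus converges in $\C^+$, and $g=G_1(w_1)$ converges in $\C^-$. The limit solves \eqref{sys} and satisfies $|g|\leq1/r$. By Step 1 it belongs to $D$.

\emph{Step 3: large $\Im z$.} By \eqref{up}, every solution satisfies $|w_j|\geq\Im z$ and $|g|\leq1/\Im z$. When $\Im z$ is large, $w_j$ therefore lies in the neighborhood of $\infty$ on which $G_j$ is univalent, and $w_j=1/g+R_{\mu_j}(g)$. The system reduces to $K(g)=z$, where
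$$K(g)=\frac1g+\sum_jR_{\mu_j}(g)-R(g).$$
The function $1/K(g)=g+O(g^2)$ is univalent near $0$ and real on the real axis. So $K(g)=z$ has exactly one small solution. It lies in $\C^-$, and the corresponding points $w_j$ lie in $\C^+$. The Jacobian of the system there is $\pm K'(g)\prod_jG_j'(w_j)\neq0$.

By Lemma \ref{count}, the system has a unique solution for every $z\in\C^+$, and it is analytic in $z$. In particular $g$ maps $\C^+$ to $\C^-$, and it agrees with $K^{-1}$ when $\Im z$ is large. Hence $g=G_\nu$ for a probability measure $\nu$. Since $K^{-1}$ is analytic at $\infty$ and real on the real axis, $\nu$ has compact support. Finally $R_\nu(g)=K(g)-1/g$, as required.
\end{proof}

\begin{remark}
It is observed in \cite{ATV} that the solution of a deconvolution problem cannot be expected to be subordinate to the observed measure on all of $\C^+$. Proposition \ref{exist} avoids this obstruction by making it subordinate to the summands $\mu_j$.
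\end{remark}

The next lemma checks the hypothesis on $R$ for a general bounded noise.

\begin{lemma}\label{noise}
Let $\lambda$ be centered, with variance $v$ and support in $[-L,L]$. Then $R_\lambda$ is analytic in $\{|g|<1/(3L)\}$, and $\Im R_\lambda(g)/\Im g\leq4v$ for $g\in\C^-$ with $|g|\leq1/(4L)$.
\end{lemma}

\begin{proof}
By \eqref{strip}, $|F_\lambda(w)-w|\leq v/(|w|-L)\leq L$ for $|w|\geq2L$. Let $\varrho=1/|g|>3L$. By Rouch\'e's theorem, the equation $F_\lambda(w)=1/g$ has exactly one solution $w$ with $|w|>2L$, and this solution is simple. It depends analytically on $g$ and satisfies $|w|\geq\varrho-L$. So $R_\lambda(g)=h_\lambda(w)$ is analytic in the stated disc.

If $g\in\C^-$, then $w\in\C^+$, and $\Im R_\lambda(g)/\Im g=s_\lambda(w)$ by \eqref{im}. Taking $a=w$ in \eqref{ls}, we get for $\varrho\geq4L$
$$s_\lambda(w)\leq\varrho^2\,\E\frac{X^2}{|w-X|^2}\leq\frac{\varrho^2v}{(\varrho-2L)^2}\leq4v.\qedhere$$
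\end{proof}

\begin{proof}[Proof of Theorem \ref{quant}]
If the $\mu_j$ have compact support, apply Proposition \ref{exist} with $R(g)=tg$ for the first assertion. For the second, apply it with $R=R_\lambda$, using Lemma \ref{noise} with $L=r/4$.

In general, let $\mu_j^{(k)}$ be $\mu_j$ conditioned on $[-k,k]$. These measures converge to $\mu_j$ in total variation. The integrand defining $V_\mu(r)$ lies in $[0,r^2]$, so the corresponding numbers $t_k$ converge to $t$. For large $k$, the measure $\mu_1^{(k)}\boxplus\dots\boxplus\mu_n^{(k)}$ is therefore divisible by $\sigma_{t_k}$. It is also divisible by any given $\lambda$ as in the statement. Lemma \ref{closed} concludes the proof.
\end{proof}

\subsection{The obstruction}

For measures whose Cauchy transforms behave well at infinity, the following statement is in \cite{Bel14}. We give a proof in general, which also relies on Denjoy--Wolff points.

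\begin{proposition}\label{obstruction}
If $\mu_1,\mu_2$ are not point masses and $p(\mu_1)+p(\mu_2)\geq1$, then $\mu=\mu_1\boxplus\mu_2$ does not have a bounded density.
\end{proposition}

\begin{proof}
Put $p_j=p(\mu_j)$. If $p_1+p_2>1$, then $\mu$ has an atom. So assume that $p_1+p_2=1$, and translate the measures so that $\mu_j(\{0\})=p_j$. If $\mu_j$ consists of two atoms of mass $1/2$, we place the left one at $0$.

The functions $H_j=-h_{\mu_j}$ are self-maps of $\C^+$. As $w\to0$ nontangentially, $wG_{\mu_j}(w)\to p_j$. Hence $H_1(w)\sim w/\kappa$ and $H_2(w)\sim\kappa w$, where $\kappa=p_1/p_2$. So $f=H_2\circ H_1$ has a boundary fixed point at $0$ with angular derivative $1$.

The map $f$ is not the identity. Otherwise $H_1$ and $H_2$ would be automorphisms of $\C^+$, by the Schwarz--Pick lemma. Each $\mu_j$ would then consist of two atoms, which forces $p_1=p_2=1/2$. With our normalization, both measures would be supported in $[0,\infty)$. Then $H_1(\infty)<0$ and $H_2$ is finite on $(-\infty,0)$, so $f(\infty)\neq\infty$, a contradiction.

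Thus $0$ is the Denjoy--Wolff point of $f$. Write $\omega_j=\omega_j(iy)$. By \eqref{sub},
\begin{equation}\label{HH}
H_1(\omega_1)=\omega_2-iy,\qquad H_2(\omega_2)=\omega_1-iy.
\end{equation}
So $\omega_1$ is the fixed point of $w\mapsto iy+H_2(iy+H_1(w))$. Theorem \ref{dw} gives $\omega_1\to0$ as $y\to0$. By symmetry, $\omega_2\to0$.

The measures in the Nevanlinna representations of $-1/H_1$ and $-1/H_2$ have atoms at $0$ of masses $\kappa$ and $1/\kappa$. Therefore
$$\Im\frac{-1}{H_1(w)}\geq\kappa\,\Im\frac{-1}{w},\qquad \Im\frac{-1}{H_2(w)}\geq\frac1\kappa\,\Im\frac{-1}{w}.$$
Evaluate these inequalities at $\omega_1$ and $\omega_2$, multiply them, and use \eqref{HH}. For at least one index $j$, with $v=\Im\omega_j$, we obtain
$$\frac{v-y}{|\omega_j|^2-2yv+y^2}\geq\frac{v}{|\omega_j|^2}.$$
This implies $|\omega_j|^2\leq2v^2$. Hence
$$|\Im G_\mu(iy)|=|\Im G_{\mu_j}(\omega_j)|\geq\frac{p_jv}{|\omega_j|^2}\geq\frac{p_j}{2v},$$
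which tends to infinity as $y\to0$. The Poisson integral of a bounded density is bounded, so the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (1). By Lemma \ref{key},
$$\lim_{r\to0}\frac{V_{\mu_1}(r)+V_{\mu_2}(r)-r^2}{r^2}=1-p(\mu_1)-p(\mu_2)>0,$$
so Theorem \ref{quant} applies for small $r$. A measure supported in an interval of length $\ell$ has, after centering, support in $[-\ell,\ell]$ and variance at most $\ell^2$. Translations do not affect divisibility, so (3) holds. Clearly (3) implies (2). Theorem \ref{biane} shows that (2) implies (4), and Proposition \ref{obstruction} shows that (4) implies (1).
\end{proof}

\section{Multiplicative deconvolution}

The proof follows the same plan, with arguments in place of imaginary parts. Let $\mu$ be a probability measure on $[0,\infty)$ which is not a point mass. For $w\in\C^+$ we put $\alpha_\mu(w)=-\arg h_\mu(w)\in(0,\pi)$. For $0<\delta<1$ we put
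$$W_\mu=\inf_{y>0}\int\Big(\frac{x-y}{x+y}\Big)^2d\mu(x),\qquad Q_\mu(\delta)=\sup_{y>0}\mu\big([(1-\delta)y,(1+\delta)y]\big).$$
The first integral is continuous and positive in $y$, and it tends to $1$ as $y\to0$ or $y\to\infty$. Hence $0<W_\mu\leq1$. Moreover, $Q_\mu(\delta)\to p_+(\mu)$ as $\delta\to0$.

\begin{lemma}\label{keymult}
Let $w\in\C^+$, $T=T_\mu(w)$ and $\varrho=|T|$. Then
\begin{equation}\label{m1}
\frac{\alpha_\mu(w)}{|\Im T|}\geq\frac{W_\mu}{2(\varrho+1)^2}.
\end{equation}
If $\varrho>1$, then also
\begin{equation}\label{m2}
\frac{\alpha_\mu(w)}{|\Im T|}\geq E_\mu(\varrho,\delta):=\frac{(\varrho-1)^2}{(\varrho+1)^4}\left[1-\Big(\sqrt{Q_\mu(\delta)}+\frac1{\delta(\varrho-1)}\Big)^2\right].
\end{equation}
\end{lemma}

\begin{proof}
Write $h=h_\mu(w)$, $g=G_\mu(w)$ and $M=\varrho+1$. The random variables $XY$ and $wY=1+XY$ have means $T$ and $1+T$. They have the same variance $\kappa=\E|XY-T|^2>0$. By \eqref{im} and \eqref{hT},
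$$\alpha_\mu(w)\geq\frac{|\Im h|}{|h|}=\frac{\Im w\,(\E|Y|^2-|g|^2)}{|g||T|}=\frac{\Im w}{|w|}\cdot\frac{\kappa}{|T||1+T|}.$$
By the Cauchy--Schwarz inequality,
$$|\Im T|=\frac{\Im w}{|w|}\,\E\big(|XY||wY|\big)\leq\frac{\Im w}{|w|}\sqrt{(|T|^2+\kappa)(|1+T|^2+\kappa)}.$$
Therefore
\begin{equation}\label{m0}
\frac{\alpha_\mu(w)}{|\Im T|}\geq\frac1{|T||1+T|}\left[\Big(1+\frac{|T|^2}\kappa\Big)\Big(1+\frac{|1+T|^2}\kappa\Big)\right]^{-1/2}.
\end{equation}

Substituting $w=h(1+T)/T$ gives
$$|XY-T|=\frac{|T||1+T||X-h|}{|(1+T)h-TX|}\geq\frac{|T||1+T|}{M}\cdot\frac{|X-|h||}{X+|h|}.$$
Thus $\kappa\geq|T|^2|1+T|^2W_\mu/M^2$. The two factors inside the bracket of \eqref{m0} are then at most $2M^2/(W_\mu|1+T|^2)$ and $2M^2/(W_\mu|T|^2)$ respectively. This proves \eqref{m1}.

Since $|T|\leq M$ and $|1+T|\leq M$, inequality \eqref{m0} also gives
\begin{equation}\label{m3}
\frac{\alpha_\mu(w)}{|\Im T|}\geq\frac{\kappa}{M^2(M^2+\kappa)}\geq\frac{|1+T|^2}{M^4}\left(1-\frac{|\E(wY)|^2}{\E|wY|^2}\right).
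\end{equation}
The event $|X-w|\leq\delta|w|$ has probability at most $Q_\mu(\delta)$, and outside it $|wY|\leq1/\delta$. Hence
$$|\E(wY)|\leq\sqrt{Q_\mu(\delta)\,\E|wY|^2}+1/\delta.$$
Divide by $(\E|wY|^2)^{1/2}$, which is at least $|1+T|\geq\varrho-1$, and insert the result in \eqref{m3}. This proves \eqref{m2}.
\end{proof}

\begin{proposition}\label{existmult}
Let $\mu_1,\mu_2$ be supported in $[0,L]$, neither of them a point mass. Let $\varrho>1$, $0<\delta<1$ and $0<c<1/\varrho$, and put $\gamma=c/(1-c\varrho)^2$. Suppose that
\begin{equation}\label{hyp}
\gamma<\frac{\min(W_{\mu_1},W_{\mu_2})}{2(\varrho+1)^2},\qquad \gamma+\frac1{(\varrho-1)^2}<E_{\mu_1}(\varrho,\delta)+E_{\mu_2}(\varrho,\delta).
\end{equation}
Then $\mu_1\boxtimes\mu_2=\nu\boxtimes\pi_c$ for a probability measure $\nu$ on $[0,\infty)$.
\end{proposition}

\begin{proof}
Write $T_j,h_j$ for the transforms of $\mu_j$, and $\alpha_j=\alpha_{\mu_j}(w_j)$. On
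$$D=\{(w_1,w_2,T)\in\C^+\times\C^+\times\C^-:\ |T|<\varrho\}$$
we consider, with principal logarithms, the system
\begin{equation}\label{sysm}
\begin{gathered}
T_1(w_1)=T_2(w_2)=T,\\
\log\Big(1+\frac1T\Big)+\log h_1(w_1)+\log h_2(w_2)-\log(1+cT)=\log z.
\end{gathered}
\end{equation}
Here $z\in\C^+$, so $\log z$ ranges over a strip $\Theta$. By \eqref{hT}, every solution satisfies
\begin{equation}\label{prod}
z(1+cT)=w_1h_2(w_2)=w_2h_1(w_1).
\end{equation}

\emph{Step 1: two inequalities.} Take a solution with $w_j\in\C^+$ and $|T|\leq\varrho$. Put
$$\varphi=\arg\Big(1+\frac1T\Big)=|\Im T|\int_0^1\frac{du}{|T+u|^2},\qquad \beta=-\arg(1+cT)=|\Im T|\int_0^c\frac{du}{|1+uT|^2}.$$
Then $0<\varphi<\pi$ and $0<\beta\leq\gamma|\Im T|$. Equations \eqref{sysm} and \eqref{hT} give
$$\arg z=\varphi-\alpha_1-\alpha_2+\beta,\qquad \arg w_j=\varphi-\alpha_j.$$
By \eqref{m1} and \eqref{hyp}, $\beta\leq\min(\alpha_1,\alpha_2)$. Hence $\arg w_j\geq\arg z$ for $j=1,2$. If $|T|=\varrho$, then $\varphi\leq|\Im T|/(\varrho-1)^2$, and \eqref{m2} and \eqref{hyp} give $\arg z<0$. So no solution has $|T|=\varrho$.

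\emph{Step 2: compactness.} Suppose that $\arg z\geq\theta>0$, so that $\theta\leq\arg w_j<\pi$. For $x\geq0$, the numbers $1/(w_j-x)$ lie in a sector of opening $\pi-\theta$. Hence $|G_{\mu_j}(w_j)|\geq\sin(\theta/2)\int|w_j-x|^{-1}d\mu_j(x)$, and $|h_j(w_j)|\leq L/\sin(\theta/2)$ by \eqref{hT}. By \eqref{prod},
\begin{equation}\label{low}
|w_j|\geq L^{-1}(1-c\varrho)\sin(\theta/2)\,|z|.
\end{equation}

Consider now a sequence of solutions in $D$ for which $z$ converges to a point of $\C^+$. Passing to a subsequence, each $w_j$ converges to a point of $\C^+\cup(-\infty,0)\cup\{\infty\}$. Then $T$ converges to a point of $\C^-$, of $(-1,0)$, or to $0$, according to these three cases. So $w_1$ and $w_2$ are in the same case. If both tend to $\infty$, then $h_2(w_2)$ tends to the mean of $\mu_2$, which is positive, and \eqref{prod} gives $z\to\infty$. If both have negative limits, then $h_2(w_2)$ and $1+cT$ have positive limits, and \eqref{prod} shows that the limit of $z$ is negative. Both alternatives are impossible. Hence the limit is a solution with $w_j\in\C^+$ and $|T|\leq\varrho$. By Step 1 it belongs to $D$.

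\emph{Step 3: large $z$.} Let $z$ be large, with $\pi/4\leq\arg z\leq3\pi/4$. By \eqref{low}, the $w_j$ lie in the neighborhoods of $\infty$ on which the $T_j$ are univalent. Thus $T$ is small, $h_j(w_j)=1/S_{\mu_j}(T)$, and
\begin{equation}\label{Seq}
z=\frac{1+T}{T\,S_{\mu_1}(T)S_{\mu_2}(T)(1+cT)}.
\end{equation}
The right side is real on the real axis, and has a simple pole at $0$ with positive residue. So \eqref{Seq} has exactly one small solution, which is simple and lies in $\C^-$. It does give a solution of \eqref{sysm}, because $\alpha_1,\alpha_2$ and $\beta$ are then close to $0$. As in Proposition \ref{exist}, the Jacobian is nonzero.

\emph{Step 4: identification.} Lemma \ref{count} provides an analytic solution $T(z)$ on $\C^+$. Near $\infty$ it is the inverse function of the right side of \eqref{Seq}. Put $h(z)=zT(z)/(1+T(z))$. Since $\arg z\leq\arg w_1<\varphi<\pi$, we have
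$$\arg z-\pi<\arg h(z)<0.$$
Thus $F(z)=z-h(z)$ maps $\C^+$ to $\C^+$. As $h$ is analytic at $\infty$ and real on the real axis there, $F=F_\nu$ for a compactly supported probability measure $\nu$. The same inequalities show that $\Im\log h(z)\to0$ when $z$ approaches $(-\infty,0)$. By Schwarz reflection, $h$ extends analytically across $(-\infty,0)$, with positive values. So $F_\nu$ is analytic and negative there, and $\nu$ is supported in $[0,\infty)$. Finally $T_\nu=T$, and \eqref{Seq} says that $S_\nu S_{\pi_c}=S_{\mu_1}S_{\mu_2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mult}]
Choose $\delta$ with $Q_{\mu_1}(\delta)+Q_{\mu_2}(\delta)<1$. As $\varrho\to\infty$, we have $\varrho^2E_{\mu_j}(\varrho,\delta)\to1-Q_{\mu_j}(\delta)$. We can thus fix $\varrho$ such that $E_{\mu_1}(\varrho,\delta)+E_{\mu_2}(\varrho,\delta)>(\varrho-1)^{-2}$. Then \eqref{hyp} holds for every small enough $c$. Fix such a $c$.

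The quantities $W_\mu$ and $Q_\mu(\delta)$ are continuous in total variation. So for large $k$, \eqref{hyp} also holds for the measures $\mu_j^{(k)}$ obtained by conditioning $\mu_j$ on $[0,k]$. Proposition \ref{existmult} gives $\mu_1^{(k)}\boxtimes\mu_2^{(k)}=\nu_k\boxtimes\pi_c$. The left side converges weakly to $\mu_1\boxtimes\mu_2$, which is not $\delta_0$. The support of $\pi_c$ is a compact subset of $(0,\infty)$, so by the min-max principle $(\nu_k)$ is tight and does not accumulate at $\delta_0$. Any weak limit point $\nu$ satisfies $\nu\boxtimes\pi_c=\mu_1\boxtimes\mu_2$.
\end{proof}

\section{Applications}

\subsection{Arithmetic of free convolution}

\begin{proof}[Proof of Corollary \ref{arith}]
If $\sigma_t$ divides $\mu$ and $t>0$, then $\mu$ has a density bounded by $1/(\pi\sqrt t)$. Since $\mu$ is a fixed probability measure, it follows that $\Lambda(\mu)<\infty$. By Lemma \ref{closed}, the supremum defining $\Lambda(\mu)$ is attained. By cancellation, $\Lambda(\nu\boxplus\sigma_t)=\Lambda(\nu)+t$. This gives existence and uniqueness in (2). The last assertion of (2) follows from Theorem \ref{main}, and is obvious when one of the $\nu_j$ is a point mass.

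We turn to (1). If $\mu$ is decomposable with bounded density, then $\Lambda(\mu)>0$ by Theorem \ref{main}. By the same theorem, $\mu$ is divisible by $(\delta_{-a}+\delta_a)/2$ for all small $a>0$. These measures are indecomposable \cite{BW}. Conversely, $\nu\boxplus\sigma_t=(\nu\boxplus\sigma_{t/2})\boxplus\sigma_{t/2}$ is decomposable.

It remains to see that $\sigma_t$ divides $\mu$ if and only if $k_\mu/(1+tk_\mu)$ is positive semidefinite. This is an application of Pick's theorem. With $\omega(z)=z-tG_\mu(z)$, we have
$$\frac{k_\mu(z,w)}{1+tk_\mu(z,w)}=-\frac{G_\mu(z)-\overline{G_\mu(w)}}{\omega(z)-\overline{\omega(w)}}.$$
If $\mu=\nu\boxplus\sigma_t$, this kernel equals $k_\nu(\omega(z),\omega(w))$ by Theorem \ref{biane}, so it is positive semidefinite. Conversely, assume positivity. Since $\omega(z)/z\to1$ nontangentially at $\infty$, the map $\omega$ is injective on a truncated cone whose image contains $iy$ for all large $y$. Pick's theorem gives an analytic $f:\C^+\to\C^-$ with $f\circ\omega=G_\mu$ on this cone. Then $iyf(iy)\to1$, so $f=G_\nu$ for a probability measure $\nu$. The relation $G_\nu\circ\omega=G_\mu$ means that $\phi_\nu(z)=\phi_\mu(z)-t/z$.
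\end{proof}

\begin{example}
The classical Gaussian law is freely infinitely divisible \cite{BBLS}. So are the Cauchy law and $\pi_c$. All three have bounded densities, so each is the free convolution of a probability measure with a nondegenerate semicircle law. The arcsine law is the free convolution of two symmetric two-point laws, and it has no semicircular factor.
\end{example}

\begin{example}
By Corollary \ref{arith} and Theorem \ref{biane}, a measure with bounded density is indecomposable unless the cube of the density is Lipschitz. For instance, the law with density proportional to $(1-x^2)^a$ on $[-1,1]$ is indecomposable for $0<a<1/3$, although its density is continuous, and analytic where it is positive.
\end{example}

\subsection{Sums of many free variables}

\begin{proof}[Proof of Corollary \ref{clt}]
Variances add under $\boxplus$, so $\Lambda(\mu)\leq B^2$. Put $f(u)=ru/(r+u)$ and $\theta(u)=u^2\min(1,u/r)$ for $u\geq0$. By Theorem \ref{quant}, the first estimate follows if we show that
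\begin{equation}\label{lind}
\E f(|X-c|)^2\geq b^2-C\,\E\theta(|X|)
\end{equation}
for all $c\in\R$ and every centered random variable $X$ of variance $b^2>0$.

Since $\E[X^2;|X|\geq b/2]\geq3b^2/4$, we have $\theta(b)\leq\frac83\E\theta(|X|)$. If $b\geq r/4$, then $\theta(b)\geq b^2/4$, and the right side of \eqref{lind} is negative as soon as $C\geq11$. So let $b<r/4$. If $|c|\geq6b$, Chebyshev's inequality gives
$$\E f(|X-c|)^2\geq\tfrac89f(3b)^2\geq b^2.$$
If $|c|<6b$, we use the inequalities $f(u)^2\geq u^2-2\theta(u)$, $\theta(u+u')\leq8\theta(u)+8\theta(u')$ and $\theta(6b)\leq216\,\theta(b)$. They give
$$\E f(|X-c|)^2\geq b^2-16\,\E\theta(|X|)-16\cdot216\,\theta(b).$$
This proves \eqref{lind}.

Under Lindeberg's condition, with $B=1$, the sum in the first estimate tends to $0$ for each fixed $r$. Hence $\Lambda(\mu)\to1$. The bound with third moments follows from $\theta(u)\leq u^3/r$, on choosing $r^3=\sum_j\int|x|^3d\mu_j$.

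For optimality, let all $\mu_j$ equal a fixed centered, compactly supported law with free cumulants $\kappa_3\neq0$ and $\kappa_4$. Write $\mu=\nu\boxplus\sigma_{\Lambda(\mu)}$ and $u=B^2-\Lambda(\mu)$. The measure $\nu$ is centered, with moments $m_2=u$, $m_3=n\kappa_3$ and $m_4=n\kappa_4+2u^2$. The Cauchy--Schwarz inequality $m_3^2\leq m_2(m_4-m_2^2)$ reads
$$n^2\kappa_3^2\leq u^3+n\kappa_4u.$$
Therefore $u\geq(1-o(1))|n\kappa_3|^{2/3}$ as $n\to\infty$.
\end{proof}

\begin{remark}
By Theorem \ref{biane}, the densities of the normalized sums in a Lindeberg array are eventually equicontinuous. Hence they converge uniformly to the semicircle density. This recovers the superconvergence in the free central limit theorem known from \cite{BV95,Wa,BHWZ}.
\end{remark}

\begin{remark}
Theorem \ref{quant} also contains a free analogue of the Kolmogorov--Rogozin inequality. Put $N=\sum_j\big(1-\sup_c\mu_j((c-r,c+r))\big)$, and suppose that $N>4$. By \eqref{conc} with $\delta=r$, the measure $\mu_1\boxplus\dots\boxplus\mu_n$ has a semicircular factor of variance $r^2(N-4)/4$. In particular, its density is at most $2/(\pi r\sqrt{N-4})$.
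\end{remark}

\begin{thebibliography}{99}

\bibitem{ATV} O. Arizmendi, P. Tarrago and C. Vargas, \emph{Subordination methods for free deconvolution}, arXiv:1711.08871 (2017).

\bibitem{Bel03} S. T. Belinschi, \emph{The atoms of the free multiplicative convolution of two probability distributions}, Integral Equations Operator Theory 46 (2003).

\bibitem{Bel08} S. T. Belinschi, \emph{The Lebesgue decomposition of the free additive convolution of two probability distributions}, Probab. Theory Related Fields 142 (2008).

\bibitem{Bel14} S. T. Belinschi, \emph{$L^\infty$-boundedness of density for free additive convolutions}, Rev. Roumaine Math. Pures Appl. 59 (2014).

\bibitem{BB} S. T. Belinschi and H. Bercovici, \emph{A new approach to subordination results in free probability}, J. Anal. Math. 101 (2007).

\bibitem{BBH} S. T. Belinschi, H. Bercovici and C.-W. Ho, \emph{On the convergence of Denjoy--Wolff points}, preprint (2022).

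\bibitem{BBLS} S. T. Belinschi, M. Bo\.zejko, F. Lehner and R. Speicher, \emph{The normal distribution is $\boxplus$-infinitely divisible}, Adv. Math. 226 (2011).

\bibitem{BHWZ} H. Bercovici, C.-W. Ho, J.-C. Wang and P. Zhong, \emph{Superconvergence in free probability limit theorems for arbitrary triangular arrays}, Proc. Amer. Math. Soc. 150 (2022).

\bibitem{BV93} H. Bercovici and D. Voiculescu, \emph{Free convolution of measures with unbounded support}, Indiana Univ. Math. J. 42 (1993).

\bibitem{BV95} H. Bercovici and D. Voiculescu, \emph{Superconvergence to the central limit and failure of the Cram\'er theorem for free random variables}, Probab. Theory Related Fields 103 (1995).

\bibitem{BV98} H. Bercovici and D. Voiculescu, \emph{Regularity questions for free convolution}, Oper. Theory Adv. Appl. 104, Birkh\"auser (1998).

\bibitem{BW} H. Bercovici and J.-C. Wang, \emph{On freely indecomposable measures}, Indiana Univ. Math. J. 57 (2008).

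\bibitem{Bi} P. Biane, \emph{On the free convolution with a semi-circular distribution}, Indiana Univ. Math. J. 46 (1997).

\bibitem{Ch} E. M. Chirka, \emph{Complex Analytic Sets}, Kluwer (1989).

\bibitem{CG} G. P. Chistyakov and F. G\"otze, \emph{The arithmetic of distributions in free probability theory}, Cent. Eur. J. Math. 9 (2011).

\bibitem{Tar} P. Tarrago, \emph{Spectral deconvolution of unitarily invariant matrix models}, arXiv:2006.09356 (2020).

\bibitem{Voi91} D. Voiculescu, \emph{Limit laws for random matrices and free products}, Invent. Math. 104 (1991).

\bibitem{Wa} J.-C. Wang, \emph{Local limit theorems in free probability theory}, Ann. Probab. 38 (2010).

\bibitem{Wi} J. D. Williams, \emph{A Khintchine decomposition for free probability}, Ann. Probab. 40 (2012).

\end{thebibliography}

\end{document}
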